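\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}

\title[Well-posedness for MEMS with nonlinear bending]
{A short proof of well-posedness for a free boundary MEMS model with nonlinear bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short Hilbert space proof is given for the theorem of Lauren\c{c}ot and Walker on the local and global well-posedness of a free boundary model for electrostatic MEMS with nonlinear bending. The elastic and electrostatic forces are shown to depend smoothly on the deflection in the energy space $H_0^2$. The solution is then found by a contraction argument based on the linear equation for its velocity. The proof weakens the $H^4$-bound in the continuation criterion to an $H^2$-bound, and it also yields the stable steady states for small voltages.
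\end{abstract}

\keywords{MEMS, free boundary problem, bending, well-posedness, G\aa rding inequality}
\subjclass[2020]{35R35, 35K59, 35M33, 35Q74}

\maketitle

\section{Introduction}\label{s1}

In its simplest form, an electrostatic microelectromechanical system (MEMS) is a capacitor with one rigid and one elastic electrode. A voltage pulls the elastic electrode towards the rigid one, and if the voltage is too high the two may come into contact. The electric field lives in the gap, whose shape is itself unknown, so the device is described by a free boundary problem \cite{PB,LW17}. When the curvature of the elastic electrode is not linearized, its deflection obeys a quasilinear fourth-order equation with a nonlocal and singular source.

Lauren\c{c}ot and Walker \cite{LW14} proved that this problem is locally well-posed, and globally well-posed for small data. Their proof works in a scale of fractional Sobolev spaces. It combines resolvent estimates, Amann's theory of parabolic evolution operators \cite{Amann}, and an analysis of the electrostatic force taken from \cite{ELW}. The survey \cite{LW17} refers to \cite{LW14} for this model, and we know of no other proof.

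\medskip

The proof given here stays in the energy space $V=H_0^2(-1,1)$. We write the problem as $\partial_tu+G(u)=0$ and check that $G$ is twice differentiable from an open subset of $V$ into $V'$, with a derivative satisfying G\aa rding's inequality. The velocity $w=\partial_tu$ should then solve the linear equation
$$
\partial_tw+DG(u)w=0\ ,\qquad w(0)=-G(u^0)\in L_2\ .
$$
The basic energy estimate bounds $w$ in $L_2(0,T;V)$, so that integrating $w$ in time gains a factor $\sqrt T$ in $C([0,T],V)$. This is enough for a contraction. The $H^4$-regularity is recovered afterwards, at each fixed time, from an ordinary differential equation. The only parabolic theory needed is the textbook theorem of J.-L.~Lions on weak solutions of linear equations, and no result on MEMS is used.

Section~\ref{s2} recalls the model and the origin of the tools. The results are stated in Section~\ref{s3} and proved in Sections~\ref{s4} and~\ref{s5}.

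\section{The Model}\label{s2}

\subsection{The Equations}

We refer to \cite[Section~2]{LW14} for the derivation and, as in the theorems of that paper, neglect inertia. Let $I:=(-1,1)$. The parameters are the aspect ratio $\ve>0$, the bending stiffness $\beta>0$, the tension $\tau\ge0$, and $\lambda>0$, which is proportional to the squared voltage. With
$$
a(s):=\frac{\beta}{(1+\ve^2s^2)^{5/2}}\ ,\qquad b(s):=\frac{\tau s}{(1+\ve^2s^2)^{1/2}}\ ,
$$
the elastic operator of \cite{LW14} takes the form
\begin{equation}\label{K}
\K(v)=\partial_x^2\big(a(v_x)v_{xx}\big)-\partial_x r(v)\ ,\qquad r(v):=\tfrac12a'(v_x)v_{xx}^2+b(v_x)\ ,
\end{equation}
where subscripts denote partial derivatives. The deflection $u=u(t,x)>-1$ solves
\begin{align}
&\partial_tu+\K(u)=-\lambda\big(\ve^2\psi_x^2+\psi_z^2\big)(t,x,u(t,x))\ ,\qquad t>0\ ,\quad x\in I\ ,\label{u}\\
&u(t,\pm1)=u_x(t,\pm1)=0\ ,\qquad u(0,\cdot)=u^0\ .\label{bc}
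\end{align}
At each time $t$, the potential $\psi(t)$ solves
\begin{equation}\label{psi}
\ve^2\psi_{xx}+\psi_{zz}=0\ \text{ in }\Omega(v)\ ,\qquad \psi=\frac{1+z}{1+v(x)}\ \text{ on }\partial\Omega(v)
\end{equation}
with $v=u(t)$, where $\Omega(v):=\{(x,z)\,;\,x\in I\,,\ -1<z<v(x)\}$.

\subsection{Related Work}

The semilinear versions of \eqref{u}-\eqref{psi}, with linear bending or without bending, are treated in \cite{LW14a} and \cite{ELW}. The transformation of \eqref{psi} to a rectangle comes from \cite{LW13,ELW}. So does, in this context, the idea of testing with the second vertical derivative, which rests on a classical identity \cite[Section~4.3.1]{Gr}. For deflections that are only in $H^2$, the $H^2$-regularity of the potential and the continuity of the force are shown in \cite{LW16}, and uniform bounds for a related problem in \cite{LNW}. We need differentiability as well, and give a direct proof.

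On the parabolic side, differentiating an equation in time is a standard way to gain regularity. Bounding the velocity by comparing a solution with its time translates is familiar from the theory of monotone operators \cite{Br73}. Flows of the elastic energy of graphs are studied in the energy space in \cite{Mu}, for a different metric and by different methods. Our contribution is the observation that the whole MEMS problem is smooth on $V$, so that these classical devices suffice.

\section{Main Results}\label{s3}

Let $H_D^4(I):=\{v\in H^4(I)\,;\,v(\pm1)=v_x(\pm1)=0\}$.

\begin{thm}[{\bf Local and Global Well-Posedness}]\label{T1}
Let $u^0\in H_D^4(I)$ satisfy $u^0>-1$ in $I$.
\begin{itemize}
\item[(i)] For every $\lambda>0$, problem \eqref{u}-\eqref{psi} has exactly one maximal solution $(u,\psi)$, defined on an interval $[0,T_m)$ with $T_m>0$, such that
$$
u\in C^1\big([0,T_m),L_2(I)\big)\cap C\big([0,T_m),H^4(I)\big)
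$$
and such that $u(t)>-1$ in $I$ and $\psi(t)\in H^2(\Omega(u(t)))$ for $0\le t<T_m$.

\item[(ii)] Suppose that to every $T>0$ there corresponds $\kappa(T)\in(0,1)$ with
$$
\|u_{xx}(t)\|_{L_2(I)}\le\kappa(T)^{-1}\ ,\qquad u(t)\ge-1+\kappa(T)\ \text{ in }I
$$
for $t\in[0,T_m)\cap[0,T]$. Then $T_m=\infty$.

\item[(iii)] For every $\kappa\in(0,1)$ there are $\lambda_*(\kappa)>0$ and $M(\kappa)>0$ with the following property. If $0<\lambda<\lambda_*(\kappa)$ and $\|u^0\|_{H^4(I)}\le M(\kappa)$, then $T_m=\infty$, $u\in L_\infty(0,\infty;H^4(I))$, and $u\ge-1+\kappa$ in $[0,\infty)\times I$.
\end{itemize}
\end{thm}

\begin{rem}
Parts (i) and (iii) are those of \cite[Theorem~3.1]{LW14}. Part (ii) is stronger, since a bound on $\|u(t)\|_{H^4(I)}$ is assumed there. Section~4 of \cite{LW14} also contains a variant for initial values in $H^s(I)$, $7/2<s<4$, with less regularity at $t=0$. We do not treat that variant.
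\end{rem}

The second theorem of \cite{LW14} follows from the same estimates.

\begin{thm}[{\bf Steady-State Solutions}]\label{T2}
For all sufficiently small $\lambda>0$, problem \eqref{u}-\eqref{psi} has a steady state $(U_\lambda,\Psi_\lambda)\in H_D^4(I)\times H^2(\Omega(U_\lambda))$ with $-1<U_\lambda<0$ in $I$. If $u^0\in H_D^4(I)$ is close enough to $U_\lambda$, then $T_m=\infty$ and
$$
\|u(t)-U_\lambda\|_{H^4(I)}+\|\partial_tu(t)\|_{L_2(I)}\le Ce^{-\beta t/2}\,\|u^0-U_\lambda\|_{H^4(I)}\ ,\qquad t\ge0\ ,
$$
with $C$ independent of $u^0$ and $t$.
\end{thm}

\section{Well-Posedness}\label{s4}

Let $H:=L_2(I)$ with norm $\|\cdot\|$, and let $V:=H_0^2(I)$ with norm $\|v\|_V:=\|v_{xx}\|$. As usual, $V\subset H\subset V'$, and the duality pairing $\langle\cdot,\cdot\rangle$ extends the scalar product of $H$. Integration from the nearer endpoint of $I$ gives
\begin{equation}\label{emb}
\max\{\|v\|,\|v\|_\infty,\|v_x\|_\infty\}\le\|v\|_V\ ,\qquad v\in V\ .
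\end{equation}
The open set $S:=\{v\in V\,;\,v>-1\text{ in }I\}$ is the union of the closed convex sets
$$
S(\kappa):=\{v\in V\,;\,\|v\|_V\le1/\kappa\,,\ v\ge-1+\kappa\text{ in }I\}\ ,\qquad\kappa\in(0,1)\ ,
$$
and each compact subset of $S$ lies in one of them.

We call a map $F$ from $S$ into a Banach space \emph{regular} if it is of class $C^2$ and $F$, $DF$, $D^2F$ are bounded on each $S(\kappa)$. Then $F$ and $DF$ are Lipschitz continuous on each $S(\kappa)$. The basic examples are
$$
v\mapsto v_{xx}\in H\ ,\qquad v\mapsto(1+v)^{-1}\in C(\bar I)\ ,\qquad v\mapsto f(v_x)\in C(\bar I)\quad\text{for }f\in C^\infty(\R)\ .
$$
Regularity is preserved by sums and by bounded linear and bilinear operations. It is also preserved by inversion of operators, provided that the inverses are bounded on each $S(\kappa)$. This follows from $D(F^{-1})=-F^{-1}(DF)F^{-1}$.

We begin with the electrostatic force.

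\begin{prop}\label{P1}
There is a regular map $g:S\to H$ with $g(0)=1$ such that, for $v\in S\cap H_D^4(I)$, problem \eqref{psi} has a unique solution $\psi\in H^2(\Omega(v))$, and
$$
g(v)(x)=\big(\ve^2\psi_x^2+\psi_z^2\big)(x,v(x))\ ,\qquad x\in I\ .
$$
\end{prop}

\begin{proof}
\emph{Step 1: The problem on a rectangle.} Let $R:=I\times(0,1)$ and $X:=H^2(R)\cap H_0^1(R)$, and write $|\cdot|_k$ for the norm of $H^k(R)$. For $v\in S$ put
$$
q:=(1+v)^{-1}\ ,\qquad p:=qv_x\ ,\qquad m:=p^2-p_x=2p^2-qv_{xx}\ .
$$
The substitution $\eta=(1+z)/(1+v(x))$ maps $\Omega(v)$ onto $R$. It turns $\partial_x$ into $Y:=\partial_x-\eta p\,\partial_\eta$ and $\partial_z$ into $q\,\partial_\eta$. The operator in \eqref{psi} thus becomes
$$
L_v\phi:=\ve^2Y^2\phi+q^2\phi_{\eta\eta}=P_v\phi+\ve^2\eta\,m\,\phi_\eta\ ,
$$
where
$$
P_v\phi:=\ve^2\big(\phi_{xx}-2\eta p\,\phi_{x\eta}+\eta^2p^2\phi_{\eta\eta}\big)+q^2\phi_{\eta\eta}\ .
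$$
The coefficient $m$ is only square integrable, but it does not depend on $\eta$. Applying $\|y\|_\infty\le\|y\|_{L_1(I)}+\|y_x\|_{L_1(I)}$ to $y=\int_0^1\chi^2\,\rd\eta$, we get
\begin{equation}\label{mult}
|f\chi|_0\le C\,\|f\|\,|\chi|_0^{1/2}\,|\chi|_1^{1/2}\ ,\qquad f\in H\ ,\quad\chi\in H^1(R)\ .
\end{equation}
Hence $v\mapsto L_v\in\ml(H^2(R),L_2(R))$ is regular, and $Y$ maps $H^2(R)$ into $H^1(R)$.

The operator $L_0=\ve^2\partial_x^2+\partial_\eta^2$ is injective on $X$ by integration by parts. It maps $X$ onto $L_2(R)$, because the solution given by a double sine series converges in $H^2(R)$ by Parseval's identity. In particular, every $\phi\in X$ is the $H^2$-limit of its sine series, and therefore
\begin{equation}\label{id}
\int_R\phi_{xx}\,\phi_{\eta\eta}=\int_R\phi_{x\eta}^2\ ,\qquad\phi\in X\ .
\end{equation}

\emph{Step 2: Inversion of $L_v$.} Let $v\in S(\kappa)$ and $\phi\in X$. Then $\|p\|_\infty$, $\|q\|_\infty$, $\|1/q\|_\infty$, and $\|m\|$ are bounded in terms of $\kappa$, and the constants below depend only on $\kappa$ and $\ve$. Since $(1+v)Y\chi=\partial_x((1+v)\chi)-\partial_\eta(\eta v_x\chi)$, integration by parts gives
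$$
-\int_R(1+v)\,\phi\,L_v\phi=\int_R(1+v)\big(\ve^2(Y\phi)^2+q^2\phi_\eta^2\big)\ .
$$
The right-hand side controls $\phi_\eta$ and $\phi_x=Y\phi+\eta p\,\phi_\eta$. By Poincar\'e's inequality, $|\phi|_1\le C|L_v\phi|_0$. Next, \eqref{id} gives
$$
\int_R\phi_{\eta\eta}\,P_v\phi=\int_R\big(\ve^2(\phi_{x\eta}-\eta p\,\phi_{\eta\eta})^2+q^2\phi_{\eta\eta}^2\big)\ .
$$
So $|\phi_{\eta\eta}|_0+|\phi_{x\eta}|_0\le C|P_v\phi|_0$, and the same bound for $|\phi_{xx}|_0$ follows from the definition of $P_v$. Combining these estimates with \eqref{mult}, we find
$$
|\phi|_2\le C\big(|L_v\phi|_0+|m\phi_\eta|_0\big)\le C\big(|L_v\phi|_0+|L_v\phi|_0^{1/2}\,|\phi|_2^{1/2}\big)\ ,
$$
whence
\begin{equation}\label{apriori}
|\phi|_2\le C\,|L_v\phi|_0\ ,\qquad\phi\in X\ ,\quad v\in S(\kappa)\ .
\end{equation}
The path $s\mapsto L_{sv}$, $s\in[0,1]$, is Lipschitz continuous, satisfies \eqref{apriori} uniformly, and starts at an isomorphism from $X$ onto $L_2(R)$. Neumann series propagate invertibility along it in steps of fixed length. Thus $L_v|_X$ is invertible, and \eqref{apriori} shows that $v\mapsto(L_v|_X)^{-1}$ is regular.

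\emph{Step 3: The force.} The function $\Phi:=\eta-(L_v|_X)^{-1}L_v\eta$ is the only solution to $L_v\Phi=0$ in $\eta+X$, and $v\mapsto\Phi\in H^2(R)$ is regular. The trace on $\{\eta=1\}$ is bounded from $H^1(R)$ to $L_4(I)$. Hence
$$
g(v):=\big(\ve^2(\Phi_x-p\,\Phi_\eta)^2+q^2\Phi_\eta^2\big)(\cdot,1)
$$
defines a regular map into $H$. For $v=0$ we have $\Phi=\eta$, so $g(0)=1$. If $v\in S\cap H_D^4(I)$, the substitution of Step~1 is a $C^2$-diffeomorphism up to the boundary. It therefore identifies the $H^2$-solutions to \eqref{psi} with the solutions to $L_v\Phi=0$ in $\eta+X$, and the formula for $g(v)$ follows.
\end{proof}

We turn to the elastic force. Formula \eqref{K} defines a smooth map $\K:H_D^4(I)\to H$, because $H^1(I)$ and $H^2(I)$ are algebras. It extends to $V$ by
\begin{equation}\label{Kweak}
\langle\K(v),\chi\rangle:=\int_I\big(a(v_x)v_{xx}\,\chi_{xx}+r(v)\,\chi_x\big)\,\rd x\ ,\qquad v,\chi\in V\ .
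\end{equation}
The maps $v\mapsto a(v_x)v_{xx}\in H$ and $v\mapsto r(v)\in L_1(I)$ are regular. Hence so are $\K$ and
$$
G:=\K+\lambda g\ :\ S\longrightarrow V'\ .
$$
By Proposition~\ref{P1}, problem \eqref{u}-\eqref{psi} is equivalent to
\begin{equation}\label{CP}
\partial_tu+G(u)=0\ ,\qquad u(0)=u^0\ .
\end{equation}
By a \emph{solution} we always mean a function with values in $S$ that is continuous into $H_D^4(I)$ and continuously differentiable into $H$. The next two lemmas contain all that we need to know about $G$.

\begin{lem}\label{L1}
Given $\kappa\in(0,1)$ and $\lambda>0$, there are $\mu,\omega>0$ such that
\begin{equation}\label{Ga}
\langle DG(v)w,w\rangle\ge\mu\|w\|_V^2-\omega\|w\|^2\ ,\qquad v\in S(\kappa)\ ,\quad w\in V\ .
\end{equation}
Moreover, there is $\rho\in(0,1/2)$ such that, if $0<\lambda\le\rho$, then
\begin{equation}\label{mon}
\langle G(v_1)-G(v_2),v_1-v_2\rangle\ge\frac\beta2\,\|v_1-v_2\|_V^2\qquad\text{for }\ \|v_1\|_V,\|v_2\|_V\le\rho\ .
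\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{Kweak}, and evaluating $a$, $b$, and their derivatives at $v_x$, we obtain
$$
\langle D\K(v)w,w\rangle=\int_I\Big(a\,w_{xx}^2+2a'v_{xx}w_xw_{xx}+\big(\tfrac12a''v_{xx}^2+b'\big)w_x^2\Big)\,\rd x\ .
$$
On $S(\kappa)$ we have $a(v_x)\ge2\mu$ for some $\mu>0$. The other terms, as well as $\lambda\langle Dg(v)w,w\rangle$, are bounded in absolute value by $C\|w\|_V\|w_x\|_\infty$. Since $\|w_x\|_\infty^2\le2\|w_x\|\,\|w\|_V$ and $\|w_x\|^2\le\|w\|\,\|w\|_V$, this is at most $C\|w\|_V^{7/4}\|w\|^{1/4}$. Young's inequality gives \eqref{Ga}.

Next, $\langle D\K(0)w,w\rangle=\beta\|w\|_V^2+\tau\|w_x\|^2$, and by regularity
$$
\|DG(v)-D\K(0)\|_{\ml(V,V')}\le C(\|v\|_V+\lambda)\ ,\qquad v\in S(1/2)\ ,
$$
with $C$ independent of $\lambda$. So $\langle DG(v)w,w\rangle\ge\frac\beta2\|w\|_V^2$ if $\|v\|_V$ and $\lambda$ are small. Integration along the segment from $v_2$ to $v_1$ gives \eqref{mon}.
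\end{proof}

\begin{lem}\label{L2}
If $v\in V$ and $f:=\K(v)\in H$, then $v\in H_D^4(I)$. On the set of such pairs, the map $(v,f)\mapsto v$ from $V\times H$ to $H^4(I)$ is continuous, and bounded on bounded sets.
\end{lem}

\begin{proof}
Let $Jy(x):=\int_{-1}^xy$. Integrating $\K(v)=f$ twice in the sense of distributions gives
\begin{equation}\label{boot}
v_{xx}=\frac{J^2f+Jr(v)+\ell}{a(v_x)}
\end{equation}
with an affine function $\ell$. As an element of $H$, the function $\ell=a(v_x)v_{xx}-J^2f-Jr(v)$ depends continuously and boundedly on $(v,f)$. The same is then true in any norm, since affine functions form a two-dimensional space.

We now use \eqref{boot} three times. Since $r(v)\in L_1(I)$, it gives $v\in C^2(\bar I)$. Then $r(v)\in C(\bar I)$, and it gives $v\in C^3(\bar I)$. Then $r(v)\in C^1(\bar I)$, and it gives $v\in H^4(I)$. Each step consists of operations that are continuous and bounded on bounded sets.
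\end{proof}

We shall use the following theorem of J.-L.~Lions; see \cite[Theorem~10.9]{Br11} and, for the energy identity, \cite[Chapter~III, Lemma~1.2]{Te}. Let $B\in C([0,T],\ml(V,V'))$ satisfy $\langle B(t)w,w\rangle\ge\mu\|w\|_V^2-\omega\|w\|^2$ with $\mu,\omega>0$. Then, for $w^0\in H$ and $f\in L_2(0,T;V')$, the linear problem
$$
\partial_tw+B(t)w=f\ ,\qquad w(0)=w^0\ ,
$$
has a unique solution $w\in L_2(0,T;V)\cap H^1(0,T;V')$. This solution belongs to $C([0,T],H)$, and $\frac{\rd}{\rd t}\|w\|^2=2\langle\partial_tw,w\rangle$. Consequently,
$$
\frac{\rd}{\rd t}\|w\|^2+\mu\|w\|_V^2\le2\omega\|w\|^2+\mu^{-1}\|f\|_{V'}^2\ ,
$$
and for $T\le1$ Gronwall's lemma gives
\begin{equation}\label{en}
\|w\|_{L_2(0,T;V)}\le C(\mu,\omega)\big(\|w^0\|+\|f\|_{L_2(0,T;V')}\big)\ .
\end{equation}

\begin{prop}[{\bf Local Existence}]\label{P2}
Given $\lambda>0$, $\kappa\in(0,1/2)$, and $N>0$, there is $T>0$ such that \eqref{CP} has a solution on $[0,T]$ for every $u^0\in S(2\kappa)\cap H_D^4(I)$ with $\|G(u^0)\|\le N$.
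\end{prop}

\begin{proof}
Let $T\le1$, and let $\mathcal{X}:=C([0,T],S(\kappa))$ with the complete metric $d(v_1,v_2):=\max_t\|v_1(t)-v_2(t)\|_V$. Constants depend only on $\kappa$ and the parameters of the model. For $v\in\mathcal{X}$, Lions' theorem and \eqref{Ga} provide a solution $w$ to
\begin{equation}\label{lin}
\partial_tw+DG(v(t))w=0\ ,\qquad w(0)=-G(u^0)\ ,
\end{equation}
and $\|w\|_{L_2(0,T;V)}\le CN$ by \eqref{en}. Define
$$
\Lambda(v)(t):=u^0+\int_0^tw(s)\,\rd s\ .
$$
Then $\|\Lambda(v)(t)-u^0\|_V\le CN\sqrt T$. If $CN\sqrt T\le\kappa$, it follows from \eqref{emb} that $\Lambda$ maps $\mathcal{X}$ into itself.

Let $w_1,w_2$ correspond to $v_1,v_2\in\mathcal{X}$. The difference $w_1-w_2$ vanishes at $t=0$ and solves
$$
\big(\partial_t+DG(v_1)\big)(w_1-w_2)=\big(DG(v_2)-DG(v_1)\big)w_2\ .
$$
Since $DG$ is Lipschitz continuous on $S(\kappa)$, estimate \eqref{en} yields
$$
d\big(\Lambda(v_1),\Lambda(v_2)\big)\le\sqrt T\,\|w_1-w_2\|_{L_2(0,T;V)}\le CN\sqrt T\,d(v_1,v_2)\ .
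$$
So $\Lambda$ has a fixed point $u$ once $N\sqrt T$ is small enough.

By construction, $u\in H^1(0,T;V)$ and $\partial_tu=w\in C([0,T],H)$, where $w$ solves \eqref{lin} with $v=u$. The function $w+G(u)$ is absolutely continuous into $V'$, and its derivative is $\partial_tw+DG(u)w=0$. It vanishes at $t=0$, hence everywhere, which is \eqref{CP}. Finally, $\K(u)=-w-\lambda g(u)$ is continuous into $H$, so $u\in C([0,T],H_D^4(I))$ by Lemma~\ref{L2}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T1}}]
We start with an a priori estimate. Suppose that $\Sigma\subset S$ and $\omega\in\R$ satisfy
\begin{equation}\label{qm}
\langle G(v_1)-G(v_2),v_1-v_2\rangle\ge-\omega\|v_1-v_2\|^2\ ,\qquad v_1,v_2\in\Sigma\ .
\end{equation}
By \eqref{Ga} and convexity, this holds for $\Sigma=S(\kappa)$ with some $\omega>0$. By \eqref{mon} and \eqref{emb}, it holds for $\Sigma=\{\|v\|_V\le\rho\}$ with $\omega=-\beta/2$ when $\lambda\le\rho$. Two solutions with values in $\Sigma$ satisfy $\frac{\rd}{\rd t}\|u_1-u_2\|^2\le2\omega\|u_1-u_2\|^2$, and thus
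\begin{equation}\label{uniq}
\|u_1(t)-u_2(t)\|\le e^{\omega t}\,\|u_1(0)-u_2(0)\|\ .
\end{equation}
Let $u$ be a solution with values in $\Sigma$ on $[0,T)$. We apply \eqref{uniq} to $u(\cdot+h)$ and $u$, divide by $h$, and let $h\downarrow0$. The result is
\begin{equation}\label{vel}
\|G(u(t))\|=\|\partial_tu(t)\|\le e^{\omega t}\,\|G(u^0)\|\ ,\qquad0\le t<T\ .
\end{equation}

(i) Proposition~\ref{P2} gives a local solution. On a compact time interval, any two solutions take values in a common set $S(\kappa)$, so \eqref{uniq} gives uniqueness. The union of all solutions starting at $u^0$ is the maximal one, and Proposition~\ref{P1} supplies $\psi$.

(ii) Assume that $T_m<\infty$. By hypothesis, $u(t)\in S(2\kappa)$ for $t<T_m$, where $\kappa:=\kappa(T_m)/2$. By \eqref{vel}, $\|G(u(t))\|$ is bounded on $[0,T_m)$. Proposition~\ref{P2} therefore continues the solution from any $t<T_m$ for a length of time independent of $t$. This contradicts maximality.

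(iii) Let $\delta:=\min\{\rho,1-\kappa\}$. By \eqref{emb}, the ball $\{\|v\|_V\le\delta\}$ lies in $S(\kappa)$. The map $\K:H_D^4(I)\to H$ is continuous with $\K(0)=0$, and $g$ is bounded on $S(\kappa)$. We can thus choose $\lambda_*(\kappa)\le\rho$ and $M(\kappa)$ so small that the assumptions imply
$$
\|u^0\|_V<\delta\ ,\qquad\|G(u^0)\|+\|G(0)\|\le\beta\delta/4\ .
$$
As long as $u$ stays in the ball, \eqref{vel} holds with $\omega=-\beta/2$, and \eqref{mon} gives
$$
\frac\beta2\,\|u(t)\|_V^2\le\langle G(u(t))-G(0),u(t)\rangle\le\frac{\beta\delta}{4}\,\|u(t)\|_V\ ,
$$
that is, $\|u(t)\|_V\le\delta/2$. By continuity, $u$ never leaves the ball. Hence $u\ge-1+\kappa$, and $T_m=\infty$ by (ii). Moreover, $\K(u)=G(u)-\lambda g(u)$ is bounded in $H$ on $[0,\infty)$, so $u$ is bounded in $H^4(I)$ by Lemma~\ref{L2}.
\end{proof}

\section{Steady-State Solutions: Proof of Theorem~\ref{T2}}\label{s5}

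As in \cite{LW14}, the steady states come from the implicit function theorem. Their sign is read off from an expansion in $\lambda$, and their stability from \eqref{mon} and \eqref{vel}.

\medskip

\emph{Existence.} The map $(\lambda,v)\mapsto\K(v)+\lambda g(v)$ is of class $C^1$ from $\R\times(S\cap H_D^4(I))$ to $H$ and vanishes at $(0,0)$. Its derivative in $v$ at that point is the isomorphism $A:=\beta\partial_x^4-\tau\partial_x^2$ from $H_D^4(I)$ onto $H$. For small $\lambda>0$ we thus obtain $U_\lambda\in S\cap H_D^4(I)$ such that $G(U_\lambda)=0$ and $DG(U_\lambda):H_D^4(I)\to H$ is invertible. Proposition~\ref{P1} supplies $\Psi_\lambda$. Since $g(0)=1$,
\begin{equation}\label{exp}
U_\lambda=-\lambda\varphi+o(\lambda)\quad\text{in }H_D^4(I)\ ,\qquad\varphi:=A^{-1}1\ .
\end{equation}

\emph{Sign.} The function $\varphi$ is even. Hence $y:=\varphi_{xx}$ is an even solution to $\beta y_{xx}-\tau y=1$ with $\int_0^1y=0$, that is,
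$$
y=\frac1\tau\Big(\frac{k\cosh kx}{\sinh k}-1\Big)\ \text{ with }k:=\sqrt{\tau/\beta}\ \text{ if }\tau>0\ ,\qquad y=\frac{3x^2-1}{6\beta}\ \text{ if }\tau=0\ .
$$
In both cases $y$ is strictly increasing on $[0,1]$. It follows that $\varphi_{xx}(1)>0$ and $\varphi_x<0$ in $(0,1)$, so that $\varphi(x)\ge c(1-|x|)^2$ for some $c>0$. By Taylor's formula, the remainder in \eqref{exp} is bounded by $o(\lambda)(1-|x|)^2$, uniformly in $x$. Therefore $U_\lambda<0$ in $I$ for small $\lambda>0$.

\medskip

\emph{Stability.} Let $\lambda\le\rho$ be so small that $\|U_\lambda\|_V<\rho$. Since $DG(U_\lambda)$ is invertible, there are $C\ge1$ and a neighborhood $\mathcal{U}$ of $U_\lambda$ in $H_D^4(I)$ such that
\begin{equation}\label{equiv}
C^{-1}\|v-U_\lambda\|_{H^4(I)}\le\|G(v)\|\le C\,\|v-U_\lambda\|_{H^4(I)}\ ,\qquad v\in\mathcal{U}\ .
\end{equation}
As long as $\|u\|_V\le\rho$, estimates \eqref{mon} and \eqref{vel} give
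\begin{equation}\label{dec}
\frac\beta2\,\|u(t)-U_\lambda\|_V\le\|G(u(t))\|=\|\partial_tu(t)\|\le e^{-\beta t/2}\,\|G(u^0)\|\ .
\end{equation}
If $u^0$ is close to $U_\lambda$ in $H_D^4(I)$, then $\|G(u^0)\|$ is small. As before, $u$ then never leaves the ball, and $T_m=\infty$. By \eqref{dec} and the continuity of $g$, the pair $(u(t),\K(u(t)))$ stays close to $(U_\lambda,\K(U_\lambda))$ in $V\times H$ for all $t\ge0$. Lemma~\ref{L2} shows that $u(t)\in\mathcal{U}$ for all $t\ge0$, provided that $u^0$ is close enough to $U_\lambda$. The decay estimate now follows from \eqref{equiv} and \eqref{dec}. \qed

\end{document}
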